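\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\setenumerate[1]{label=\rm(\it{\roman{*}}\rm),leftmargin=*}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{Manipulating Almost Envy-Free Rules:\\ The Optimal Incentive Ratio for Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Envy-freeness up to one good (EF1) is the standard fairness requirement for indivisible objects. No deterministic EF1 rule is strategyproof, even for two agents with additive utilities. It is therefore natural to minimize the incentive ratio, the largest factor by which an agent can raise her utility by misreporting. Tao and Yang placed the optimal ratio between $3/2$ and $2$ and left the gap open. We close it for two agents by presenting an EF1 rule with incentive ratio $3/2$. A variant runs in polynomial time, is still exactly EF1, and has ratio at most $3/2+\varepsilon$. We also show that no rule that uses only rankings has ratio below $2$. Our rule resembles, for indivisible objects, the way in which the probabilistic serial rule halves the objects that two agents contest.
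\end{abstract}

\maketitle

\section{Introduction}

Dividing indivisible objects among agents without payments is a basic problem in economics and computer science. It arises in inheritances, divorce settlements, drafts and course allocation. Following the assignment literature, we call the objects \emph{houses}. Envy cannot always be avoided, so the usual requirement is \emph{envy-freeness up to one good (EF1)}: any envy disappears when one house is removed from the envied bundle~\citep{Budi11,LMMS04}.

The best-known EF1 rule is \emph{round robin}, in which the agents take turns to pick their favourite remaining house. Round robin can be manipulated, and so can every other deterministic EF1 rule, already for two agents with additive utilities~\citep{ABCM17}. One response is to randomize: for two agents there is an EF1 rule that is truthful in expectation~\citep{BuTa24}. Another is to study equilibria: with two agents, the equilibrium outcomes of round robin are EF1~\citep{AAB+26,GHT26}.

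A third response keeps the rule deterministic and limits what a manipulation is worth. The \emph{incentive ratio}~\citep{CDZ11} of a rule is the largest factor by which a misreport can increase an agent's utility. Round robin has incentive ratio $2$~\citep{FlGi20,XiLi20}, and this factor is approached with two agents. Tao and Yang~\citep{TaYa24} proved a lower bound of $3/2$ for EF1 rules and left open where between $3/2$ and $2$ the optimum lies. To our knowledge, no deterministic EF1 rule with ratio below $2$ was known, even for two agents.

In this paper we answer the following question: \emph{what is the smallest incentive ratio of a deterministic EF1 rule for two agents?}

Smaller ratios are known when the resource can be divided. The \emph{probabilistic serial (PS)} rule~\citep{BoMo01} has ratio $3/2$ for two agents~\citep{LSX24}. The positive result closest to ours is an envy-free cake-cutting rule for two agents with ratio $4/3$, due to Bei, Tao, Wu and Yang~\citep{BTWY25}. Such guarantees need not survive deterministic rounding. If an agent values a single house, receives half of it, and can influence how that half is rounded, then her gain is unbounded.

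Our rule has parallels with the analysis of two-agent PS by Aziz, Gaspers, Mackenzie, Mattei, Narodytska and Walsh~\citep{AGM+15}. They view PS as sequential allocation of half-houses, so that a contested house is shared equally. They then describe a manipulator's options, following Bouveret and Lang~\citep{BoLa14}, by the \emph{target sets} that she can achieve against the other agent's report. Our rule can be described in similar terms. We first prescribe which target sets each agent may achieve. We then compute each agent's best target and split the \emph{set} of contested houses in two, since individual houses cannot be halved.

\textbf{Contributions. }We present a deterministic EF1 rule for two agents with additive utilities whose incentive ratio is $3/2$ (Theorem~\ref{th:main}). This matches the lower bound of Tao and Yang, of which we include a short proof. The rule runs in pseudo-polynomial time. For every $\varepsilon>0$, a variant runs in polynomial time, is exactly EF1, and has ratio at most $3/2+\varepsilon$ (Theorem~\ref{th:poly}). The rule uses cardinal information, and we show that this is necessary: every ordinal EF1 rule for two agents has ratio at least $2$ (Theorem~\ref{th:ordinal}). We do not determine the optimal ratio for three or more agents.

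\section{Preliminaries}

There are two agents, $1$ (she) and $2$ (he), and a set $H$ of $m\ge 1$ houses. A \emph{utility function} $u$ assigns a value $u(h)\ge 0$ to each house, and $u(S)=\sum_{h\in S}u(h)$ for $S\subseteq H$. We write $u$ for the utility function of agent $1$ and $w$ for that of agent $2$. An \emph{allocation} gives a set $A$ to agent $1$ and $H\setminus A$ to agent $2$.

Agent $1$ is \emph{content} with $A$ if
\[
u(A)\ \ge\ u(H\setminus A)-\max_{h\in H\setminus A}u(h),
\]
where a maximum over the empty set is $0$. Contentment of agent $2$ is defined in the same way. An agent who is content with a set is content with all its supersets. An allocation is \emph{EF1} if both agents are content with their bundles.

A \emph{rule} $f$ maps each set $H$ and each pair of reports $(u,w)$ to the bundle $f(u,w)\subseteq H$ of agent $1$. It is EF1 if its allocation is always EF1 for the reported utilities. Its \emph{incentive ratio} is the least $\alpha\ge 1$ such that
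\[
u(f(u',w))\le \alpha\cdot u(f(u,w))
\quad\text{and}\quad
w(H\setminus f(u,w'))\le \alpha\cdot w(H\setminus f(u,w))
\]
for all $H$ and all $u,u',w,w'$. The ratio is infinite if there is no such $\alpha$. A rule is \emph{ordinal} if, on reports in which neither agent values two houses equally, its outcome depends only on the two induced rankings.

\section{Round Robin and its Manipulation}

The following example shows where the factor $2$ comes from, and why PS does better.

\begin{example}\label{ex:rr}
Let $H=\set{h_1,h_2,h_3}$, $u=(100,99,0)$ and $w=(0,\frac34,\frac14)$. Under round robin with agent $1$ first, she gets $\set{h_1,h_3}$ and utility $100$. If she picks $h_2$ first, then agent $2$ picks $h_3$ and she still gets $h_1$, for a utility of $199$. Under PS she also gets $100$ when truthful. The same misreport now wins her $h_1$ and only half of the contested house $h_2$, for a utility of $149.5$.
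\end{example}

A deterministic rule cannot halve $h_2$. Our rule instead lets agent $1$ obtain a house that is this valuable to agent $2$ only if she gives up everything else. Houses that are less valuable to agent $2$ are treated as a group, and the group is split.

More precisely, we define a family of \emph{affordable} sets that depends only on $w$, and a family of \emph{acceptable} sets that depends only on $u$. The bundle of agent $1$ will always belong to both. Hence a misreport by agent $1$ can only win her an affordable set, and a misreport by agent $2$ can only win him the complement of an acceptable set. It remains to give each agent two thirds of the best such target.

\section{A rule with incentive ratio $3/2$}

The rule first replaces an all-zero report by the report that values every house at $1$. This is harmless, since an agent whose true utility function is zero is always content and cannot gain. We therefore assume that $u$ and $w$ are non-zero, and we scale $w$ so that $w(H)=1$. All ties and arbitrary choices are resolved in a fixed way. Let $b$ be a house that maximizes $u$, and let $g$ be a house that maximizes $w$. In each case we take the first such house in a fixed order of $H$.

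\subsection{Affordable and acceptable sets}

\begin{definition}
A set $S\subseteq H$ is \emph{affordable} if $|S|\le 1$, or if
\[
w(S)\le \tfrac12
\quad\text{and}\quad
w(H\setminus S)\ge 2\,w(h)\ \text{ for all }h\in S.
\]
\end{definition}

Subsets of affordable sets are affordable. If $S$ is affordable, then agent $2$ is content with $H\setminus S$. Every affordable set $S\neq\set{g}$ satisfies $w(S)\le\frac12$. Conversely, if $w(S)\le\frac12$ and $w(h)\le\frac14$ for all $h\in S$, then $S$ is affordable.

\begin{definition}
The house $b$ is \emph{locked} if agent $1$ is content with $\set{b}$ and $u(H\setminus\set{b})\le\frac32\,u(b)$. A set $P\subseteq H$ is \emph{acceptable} if
\begin{enumerate}
\item agent $1$ is content with $P$,
\item $u(P)\ge\frac23\,u(b)$, and
\item $b\in P$ whenever $b$ is locked.
\end{enumerate}
\end{definition}

The set $H$ is acceptable, and supersets of acceptable sets are acceptable. If $b$ is locked, then $\set{b}$ is acceptable.

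We need two ways of cutting a set of houses in two.

\begin{lemma}\label{lem:halves}
The set $H\setminus\set{g}$ can be partitioned into two affordable sets, possibly empty.
\end{lemma}

\begin{proof}
List the houses as $g=g_1,g_2,\dots,g_m$ in non-increasing order of $w$. The case $m=1$ is trivial. If $w(g_2)\le\frac14$, take $\set{g_2,g_4,\dots}$ and $\set{g_3,g_5,\dots}$. In each set, every house is worth at most as much as its predecessor in the list, and that predecessor lies outside the set. So both sets have $w$-value at most $\frac12$, and both are affordable. If $w(g_2)>\frac14$, take $\set{g_2}$ and $\set{g_3,\dots,g_m}$. The complement of the second set has $w$-value at least $2w(g_2)>\frac12$, so again both are affordable.
\end{proof}

\begin{lemma}\label{lem:cut}
Every non-empty $C\subseteq H$ can be partitioned into sets $C_1$ and $C_2$ such that $w(C_1)\le\frac12\,w(C)$, and $|C_2|=1$ or $w(C_2)\le\frac23\,w(C)$.
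\end{lemma}

\begin{proof}
If some $h\in C$ has $w(h)\ge\frac12w(C)$, let $C_2=\set{h}$. Otherwise list $C$ in non-increasing order of $w$ and take the shortest prefix of value at least $\frac13w(C)$. Either this prefix is a single house, or all houses of $C$ are worth less than $\frac13w(C)$. In both cases its value is at most $\frac23w(C)$, and so is the value of the rest of $C$. Let $C_1$ be the part of smaller value.
\end{proof}

\subsection{Finding a compromise}

In this subsection we fix an acceptable set $P$ and an inclusion-maximal affordable set $S$ with $u(S)\ge u(b)$. We think of $S$ as the target of agent $1$ and of $T=H\setminus P$ as the target of agent $2$. A \emph{compromise} is a set $A$ that is both affordable and acceptable and satisfies
\[
u(A)\ge\tfrac23\,u(S)
\quad\text{and}\quad
w(H\setminus A)\ge\tfrac23\,w(T).
\]
Since $u(S)\ge u(b)$, the first inequality implies condition $(ii)$ of acceptability. We show that a compromise always exists, beginning with the case in which half of his total value is enough for agent $2$.

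\begin{lemma}\label{lem:large}
If $w(P)>\frac14$, then a compromise exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
We have $\frac23w(T)<\frac12$. Hence the inequality for agent $2$ holds for every affordable set $A\ne\set{g}$. It also holds for every $A\subseteq P$. Write $x=u(S)$.

Suppose first that $b$ is locked, so that $b\in P$. If $b\in S$, then $S$ is acceptable, and either $S\ne\set{g}$ or $S=\set{b}\subseteq P$. Thus $S$ is a compromise. If $b\notin S$, then $x\le u(H\setminus\set{b})\le\frac32u(b)$, and $\set{b}$ is a compromise.

From now on suppose that $b$ is not locked. Agent $1$ is content with every set $A$ such that $g\notin A$ and $u(A)\ge\frac12u(H\setminus\set{g})$, as we see by removing $g$ from the other bundle. Of the two sets in Lemma~\ref{lem:halves}, let $E$ be one with the larger $u$-value. Agent $1$ is content with $E$, so $E$ is a compromise if $u(E)\ge\frac23x$. Otherwise
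\begin{equation}\label{eq:rest}
u(H\setminus\set{g})<\tfrac43\,x,
\end{equation}
and therefore
\begin{equation}\label{eq:suffices}
\text{every affordable $A$ with $g\notin A$ and $u(A)\ge\tfrac23x$ is a compromise.}
\end{equation}
In particular, we are done if $g\notin S$. Assume that $g\in S$.

Suppose that agent $1$ is content with $S$. If $S=\set{g}$, then $x=u(g)=u(b)$. She is then also content with $\set{b}$, and \eqref{eq:rest} shows that $b$ is locked, a contradiction. So $S\ne\set{g}$, and $S$ is a compromise.

Finally, suppose that she is not content with $S$. Let $Q=H\setminus S$ and $\mu=\max_{h\in Q}u(h)$. Then $Q\neq\emptyset$ and $u(Q)-\mu>x$. We claim that $w(S)\ge\frac14$. Otherwise every house has $w$-value at most $w(g)\le w(S)<\frac14$. Adding any house of $Q$ to $S$ would then give an affordable set, contrary to the maximality of $S$.

Deal the houses of $Q$ cyclically into three piles, in non-increasing order of $u$. The $u$-values $p_1,p_2,p_3$ of the piles satisfy $p_1\ge p_2\ge p_3\ge p_1-\mu$. Hence
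\[
x<u(Q)-\mu\le p_2+2p_3\le\tfrac32\,(p_2+p_3),
\]
and any two piles together have $u$-value at least $\frac23x$. Let $Z$ be a pile of largest $w$-value, and let $A=Q\setminus Z$. Then $w(A)\le\frac23\cdot\frac34=\frac12$. For each $h\in A$ we have $w(H\setminus A)\ge w(g)+w(Z)\ge 2w(h)$. So $A$ is affordable, and it is a compromise by \eqref{eq:suffices}.
\end{proof}

In the remaining case we split the contested set $S\cap T$.

\begin{lemma}\label{lem:small}
If $w(P)\le\frac14$, then a compromise exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Call a set $X\subseteq T$ \emph{cheap} if $w(X)\le\frac13w(T)$. Let $X$ be cheap and let $A=P\cup X$. Then $A$ is acceptable, and $w(H\setminus A)\ge\frac23w(T)\ge\frac12$. Since $w(P)\le\frac14\le\frac13w(T)$, every house of $A$ has $w$-value at most $\frac13w(T)$. So $A$ is also affordable. Setting $\delta=\frac23u(S)-u(P)$, we conclude that
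\begin{equation}\label{eq:cheap}
\text{$P\cup X$ is a compromise for every cheap $X$ with $u(X)\ge\delta$.}
\end{equation}
If $\delta\le0$, take $X=\emptyset$. Assume that $\delta>0$. Then
\begin{equation}\label{eq:big}
u(S)>\tfrac32\,u(P)\ge u(b).
\end{equation}
It follows that $|S|\ge2$, and hence $w(S)\le\frac12$. It also follows that the contested set $C=S\cap T$ is not empty. Partition $C$ into $C_1$ and $C_2$ as in Lemma~\ref{lem:cut}, and write
\[
s=u(P\cap S),\qquad q=u(P\setminus S),\qquad c_1=u(C_1),\qquad c_2=u(C_2).
\]
In this notation $3\delta=2c_1+2c_2-s-3q$. Let $d$ be a house of $T$ with the largest $u$-value. Since $P$ is acceptable,
\begin{equation}\label{eq:P}
u(T\setminus\set{d})\le s+q
\quad\text{and}\quad
u(d)\le\tfrac32\,(s+q).
\end{equation}
We try three candidates in turn.

\paragraph{First candidate}
The set $C_1$ is cheap, because $w(C_1)\le\frac12w(S)\le\frac14$. If $c_1\ge\delta$, then $P\cup C_1$ is a compromise by \eqref{eq:cheap}. Otherwise the formula for $3\delta$ gives
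\begin{equation}\label{eq:fail}
c_1<\delta<2c_2-s-3q.
\end{equation}

\paragraph{Second candidate}
Let $B=S\setminus C_1=(P\cap S)\cup C_2$. We show that $B$ is a compromise provided that agent $1$ is content with it. It is affordable as a subset of $S$.

At least one of $C_1,C_2$ does not contain $d$, so $\min\set{c_1,c_2}\le s+q$ by \eqref{eq:P}. If $c_1>s+q$, then $c_2\le s+q$ and $2c_2<c_1+s+q$, contradicting \eqref{eq:fail}. Thus $c_1\le s+q$, and \eqref{eq:fail} yields
\[
4c_1\le c_1+3s+3q<2s+2c_2=2\,u(B).
\]
As $u(S)=u(B)+c_1$, we obtain $u(B)\ge\frac23u(S)$.

Next, $w(H\setminus B)\ge2w(C_2)$. If $|C_2|=1$, this holds because $S$ is affordable and $|S|\ge2$. Otherwise $w(C_2)\le\frac23w(C)$. Using $w(H\setminus S)\ge w(S)\ge w(C)$, we then get
\[
w(H\setminus B)=w(H\setminus S)+w(C_1)\ge w(C)+\tfrac13\,w(C)\ge2\,w(C_2).
\]
Since $T\subseteq(H\setminus B)\cup C_2$, it follows that $w(T)\le\frac32w(H\setminus B)$.

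If $b$ is locked, then $b\in P$. Also $b\in S$, for otherwise $u(S)\le\frac32u(b)\le\frac32u(P)$, contradicting \eqref{eq:big}. So $b\in B$. All conditions on a compromise other than contentment have now been checked.

\paragraph{Third candidate}
Suppose that agent $1$ is not content with $B$. We will partition $T$ into three sets, each of $u$-value at least $\delta$. One of them is cheap, so \eqref{eq:cheap} then completes the proof.

Let $R=T\setminus C_2$ and $\mu=\max_{h\in R}u(h)$. Since $H\setminus B=(P\setminus S)\cup R$ and agent $1$ is not content with $B$,
\begin{equation}\label{eq:envy}
u(R)-\mu>s+c_2-q.
\end{equation}
If $d\in R$, then $u(R)-\mu=u(T\setminus\set{d})-c_2\le s+q-c_2$ by \eqref{eq:P}. With \eqref{eq:envy} this gives $c_2<q$, contradicting \eqref{eq:fail}. Hence $d\in C_2$. Let $D=C_2\setminus\set{d}$. By \eqref{eq:P} we have $u(D)+u(R)\le s+q$, and so \eqref{eq:envy} gives
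\begin{equation}\label{eq:key}
2c_2-u(d)=c_2+u(D)<2q.
\end{equation}

The first of the three sets is $\set{d}$. By \eqref{eq:key} and \eqref{eq:fail}, $u(d)>2c_2-2q>\delta$.

To form the other two, start with the piles $D$ and $\emptyset$. Add the houses of $R$ one at a time, each to a pile whose current $u$-value is smallest. At the end, call one pile poorer and the other richer according to their $u$-values, and let $y$ be the value of the poorer pile.

If the richer pile received no house of $R$, then
\[
y\ge u(R)>s+c_2-q\ge2c_2-s-3q>\delta.
\]
Here we used \eqref{eq:envy}, then the bound $c_2<2q$ from \eqref{eq:key}, and then \eqref{eq:fail}.

Otherwise the richer pile had value at most $y$ before it received its last house, so its final value is at most $y+\mu$. By \eqref{eq:envy},
\[
2y\ge u(D)+u(R)-\mu>s+2c_2-u(d)-q.
\]
Adding twice the second inequality of \eqref{eq:P} to \eqref{eq:key} gives $2c_2+u(d)<3s+5q$. Substituting this bound on $u(d)$, we obtain $2y>2(2c_2-s-3q)>2\delta$. In both cases each pile has $u$-value at least $\delta$.
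\end{proof}

\subsection{The rule}

Algorithm~\ref{algo:rule} applies the two lemmas to the best targets of the two agents.

\begin{algorithm}[h!]
\caption{The compromise rule}
\label{algo:rule}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\begin{algorithmic}[1]
\REQUIRE $H$ and non-zero reports $u,w$ with $w(H)=1$
\ENSURE The bundle of agent $1$
\STATE $S\leftarrow$ an affordable set that maximizes $u(S)$
\STATE Add houses to $S$ until it is an inclusion-maximal affordable set
\STATE $P\leftarrow$ an acceptable set that maximizes $w(H\setminus P)$
\IF{$w(P)>1/4$}
\RETURN the compromise from Lemma~\ref{lem:large}
\ELSE
\RETURN the compromise from Lemma~\ref{lem:small}
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:main}
For two agents with additive utilities, the compromise rule is EF1 and has incentive ratio at most $3/2$.
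\end{theorem}

\begin{proof}
Since $\set{b}$ is affordable, $u(S)\ge u(b)$, and Lemmas~\ref{lem:large} and~\ref{lem:small} apply. The output $A$ is acceptable, so agent $1$ is content. It is affordable, so agent $2$ is content.

Suppose that agent $1$ misreports and receives $A'$. The affordable sets depend only on the report of agent $2$, so $A'$ is affordable with respect to $w$. Hence $u(A')\le u(S)\le\frac32u(A)$.

Suppose that agent $2$ misreports and receives $H\setminus A'$. The acceptable sets depend only on the report of agent $1$, so $A'$ is acceptable with respect to $u$. Hence $w(H\setminus A')\le w(H\setminus P)\le\frac32w(H\setminus A)$.
\end{proof}

\begin{example}
In Example~\ref{ex:rr}, the only affordable set with two or more houses is $\set{h_1,h_3}$. The house $h_1$ is locked, agent $1$ receives it, and no report gives her more than $100$.

Now let $u=(1,1,1,0)$ and $w=(0,\frac14,\frac14,\frac12)$. The targets are $S=\set{h_1,h_2,h_3}$ and $T=\set{h_2,h_3,h_4}$. The contested set $\set{h_2,h_3}$ is split into two single houses, and the first candidate of Lemma~\ref{lem:small} is returned. Agent $1$ gets utility $2=\frac23u(S)$, and agent $2$ gets $\frac34$.
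\end{example}

Only the computation of the two targets is expensive. The lemmas do not require the targets to be optimal, so approximating them affects the ratio but not fairness.

\begin{theorem}\label{th:poly}
For integer utilities, the compromise rule can be computed in pseudo-polynomial time. For every $\varepsilon>0$, there is an EF1 rule for two agents with incentive ratio at most $3/2+\varepsilon$ that, on rational inputs, runs in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
Lines 1 and 3 each reduce to at most $m$ knapsack problems.

For line 1, take each value $\gamma\le\frac12$ that $w$ assigns to some house. Maximize $u(S)$ over the sets $S\subseteq\set{h: w(h)\le\gamma}$ with $w(S)\le\min\set{\frac12,1-2\gamma}$. Return the best of these solutions and $\set{b}$.

For line 3, let $H'=H\setminus\set{b}$ if $b$ is locked, and let $H'=H$ otherwise. A non-empty set $T$ has an acceptable complement if and only if $T\subseteq H'$ and, for some $d\in T$,
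\[
u(T)\le\min\bigl\{\tfrac12\,(u(H)+u(d)),\ u(H)-\tfrac23\,u(b)\bigr\}.
\]
For each $d\in H'$ such that $\set{d}$ meets this bound, maximize $w(T)$ over the sets $T\subseteq H'$ that contain $d$ and meet it. Let $P$ be the complement of the best of these solutions and $\emptyset$.

Dynamic programming solves these problems in pseudo-polynomial time. Moreover, the algorithm of Ibarra and Kim~\citep{IbKi75} deterministically finds a feasible knapsack solution whose value is at least $1/(1+\eta)$ times the optimum, in time polynomial in the input size and $1/\eta$. Use it with $\eta=\frac23\varepsilon$. Then $S$ is still affordable with $u(S)\ge u(b)$, and $P$ is still acceptable. So the output is a compromise, and the allocation is EF1. The two bounds in the proof of Theorem~\ref{th:main} each lose a factor of at most $1+\eta$.
\end{proof}

\section{Lower bounds}

In this section we show that the ratio $3/2$ cannot be improved, and that it cannot be reached from rankings alone.

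\subsection{General rules}

The following bound is due to Tao and Yang~\citep{TaYa24}. We include a proof to keep the paper self-contained.

\begin{proposition}[\citep{TaYa24}]\label{prop:lower}
Every EF1 rule for two agents has incentive ratio at least $3/2$.
\end{proposition}

\begin{proof}
Suppose that an EF1 rule has ratio $\alpha<\frac32$, and let $m=15$. Let $e_h$ be the utility function with value $1$ on $h$ and $0$ elsewhere. An agent \emph{owns} $h$ if that agent receives $h$ at the profile $(e_h,e_h)$. By symmetry we may assume that agent $1$ owns eight houses.

For two of these houses $h,h'$, EF1 gives one to each agent when both report $e_h+e_{h'}$. Write $h\to h'$ if agent $2$ gets $h'$. Every tournament on eight vertices has a transitive subtournament on four. So agent $1$ owns houses $h_1,\dots,h_4$ with $h_i\to h_j$ for all $i<j$. We write $e_i$ for $e_{h_i}$.

Let $i<j$. At $(e_i+e_j,\,e_j)$ agent $2$ gets $h_j$, since he could get it by reporting $e_i+e_j$. Thus agent $1$ has utility at most $1$ there, and no report gives her both $h_i$ and $h_j$ against $e_j$.

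Let $u_{ij}=e_i+2e_j$. At $(u_{ij},e_j)$ agent $1$ could get $h_j$ by reporting $e_j$. Her utility is therefore at least $2/\alpha>1$, so she gets $h_j$. By the previous paragraph, she gets none of $h_1,\dots,h_{j-1}$. Hence agent $2$ has a report that wins him all of $h_1,\dots,h_{j-1}$ against $u_{ij}$.

Choose $0<\eta<1$ with $3-\eta>2\alpha$, and let $w=e_1+e_2+(1-\eta)e_3$. At $(e_1+e_2+e_3+e_4,\,w)$, EF1 gives agent $1$ two houses $h_i,h_j$ with $i<j\le4$. At $(u_{ij},w)$ her utility is therefore at least $3/\alpha>2$, so she gets both. If $j=2$, then agent $2$ is not content. If $j=3$, he has utility at most $1$ and could obtain $2$. If $j=4$, he has utility at most $2$ and could obtain $3-\eta$. Each case is a contradiction.
\end{proof}

\begin{corollary}
The smallest incentive ratio of a deterministic EF1 rule for two agents with additive utilities is exactly $3/2$.
\end{corollary}

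\subsection{Ordinal rules}

Under round robin, a truthful agent gets at least half the utility of her best response~\citep{FlGi20,XiLi20}. The next theorem shows that this is optimal among ordinal EF1 rules.

\begin{theorem}\label{th:ordinal}
Every ordinal EF1 rule for two agents has incentive ratio at least $2$.
\end{theorem}

\begin{proof}
Suppose that an ordinal EF1 rule has ratio below $2$. Let $m=7$ and regard reports as strict rankings. For each $k$, every ranking is induced by utility functions arbitrarily close to the indicator function of its top $k$ houses. Taking $k=1,2,4$, we obtain the following for either agent.
\begin{enumerate}
\item If some report wins the agent's top house, then so does the truthful one.
\item If some report wins the agent's top two houses, then so does the truthful one.
\item A truthful agent gets at least one of the top two houses and at least two of the top four.
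\end{enumerate}
The first two statements follow from the incentive ratio, and the third from EF1.

Consider the profiles in which both agents rank a house $h$ first. By $(i)$, changing one agent's ranking within this class does not change who gets $h$. So the same agent gets $h$ in all these profiles, and we say that this agent \emph{wins} $h$. By symmetry we may assume that agent $1$ wins four houses $h,a_1,a_2,a_3$.

Fix a ranking $\succ_2$ with $h$ first. For $k\in\set{1,2,3}$, let $\succ$ be a ranking that begins with $a_k,h$. At $(\succ,\succ)$ agent $1$ gets $a_k$, so agent $2$ gets $h$ by $(iii)$. By $(i)$, he also gets $h$ at $(\succ,\succ_2)$. By $(ii)$, no report gives agent $1$ both $a_k$ and $h$ against $\succ_2$.

Now let agent $1$ report a ranking that begins with $h,a_1,a_2,a_3$ against $\succ_2$. She gets $h$ because she wins it, and she gets some $a_k$ by $(iii)$. This is a contradiction.
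\end{proof}

\section{Conclusions}

We determined how manipulable a deterministic EF1 rule for two agents has to be. The optimal incentive ratio is $3/2$ in general and $2$ for ordinal rules. Thus cardinal reports allow a rule for indivisible houses to match the ratio that PS attains by splitting them.

The main remaining question concerns three or more agents, where $2$ is still the best upper bound we know. Our proof uses the fact that one agent's bundle determines the other's, so it does not extend directly. We also do not know whether the ratio $3/2$ can be attained exactly in polynomial time, or together with Pareto optimality.

\end{document}
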